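\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N_0}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{\mathrm H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\cl}{cl}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The interior of polynomial root closures]
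{Accessibility and density of the interior\\for root closures of polynomials\\with restricted coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $A\subset\C$, let $\ZZ(A)$ be the closure of the roots of the nonzero polynomials with coefficients in $A$. Espigul\'e proved that, for $A=\{-h,\ldots,h\}$, every non-real point of $\ZZ(A)$ is a limit of interior points. We prove that every such point is joined to the real axis by a path through the interior, and that the interior satisfies a John condition locally off the axis. Hence every component of the interior meets the real axis, and there are no non-real cut points. The paths follow explicit real algebraic curves. We also determine all coefficient sets for which Espigul\'e's theorem holds: if $A$ has $N\ge2$ elements, then $\ZZ(A)$ is regular closed off the real axis if and only if it has no non-real point of modulus less than $N^{-1/2}$. This condition holds for every infinite $A$ and for the Odlyzko--Poonen set, where $A=\{0,1\}$.
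\end{abstract}

\maketitle

\section{Introduction}

For a set $A\subset\C$, define the root closure
\[
 \ZZ(A):=\cl\Bigl\{z\in\C:\sum_{j=0}^m a_jz^j=0\text{ for some $m$ and some }a_0,\ldots,a_m\in A\text{, not all zero}\Bigr\}.
\]
For an integer $h\ge1$, put $\ZZ_h:=\ZZ(\{-h,\ldots,h\})$. Espigul\'e \cite[Theorem~1.1]{E1} proved that $\ZZ_h$ is \emph{regular closed off the real axis}: each of its non-real points is a limit of interior points. Our first result replaces the approximating sequence by a path.

\begin{theorem}[Accessibility from the real axis]\label{thm:access}
Let $h\ge1$.
\begin{enumerate}
\item Every non-real $z\in\ZZ_h$ is joined to a real point by a path in $\interior(\ZZ_h)\cup\{z\}$. In particular, every component of $\interior(\ZZ_h)$ meets $\R$.
\item For every compact $\Sigma\subset\ZZ_h\setminus\R$ there are $c>0$ and a finite set $\Xi\subset\interior(\ZZ_h)$ with the following property. Each $z\in\Sigma$ is joined to $\Xi$ by a rectifiable path $\gamma$, parametrized by arc length from $z$, such that $B(\gamma(t),ct)\subset\ZZ_h$ for all $t$. In particular, only finitely many components of $\interior(\ZZ_h)$ meet $\Sigma$.
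\end{enumerate}
\end{theorem}

The real axis cannot be removed from either statement. Espigul\'e \cite[Theorems~A and~B]{E2} showed that the closure of the interior is disconnected unless $h=q(q-1)$ for an integer $q$, and that at most heights infinitely many of its components with nonempty interior accumulate at a real point.

For $h=1$, the nonzero part of $\ZZ_h$ in the unit disc $\D$ is the connectedness locus of Barnsley and Harrington \cite{BH}, which Bousch \cite{Bousch} proved to be connected and locally connected. Bandt \cite{Bandt} conjectured that its interior is dense off the real axis. Solomyak and Xu \cite{SX} proved this near the imaginary axis, and Calegari, Koch and Walker \cite{CKW} proved it in full. Heights $h\ge19$ were treated in \cite{EJS,EJ} and all heights in \cite{E1}; see also Kewarth \cite{Kewarth}. The trap method of \cite{CKW,E1} produces small discs near a given point but does not connect them. Theorem~\ref{thm:access} appears to be new even for $h=1$. Its main step allows one coefficient to vary continuously.

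\begin{theorem}[Algebraic curves in the interior]\label{thm:curves}
Let $P$ be a monic integer polynomial of height at most $h$ with $P(0)=0$. Let $|z|>1$ and $P(z)\in[-h,h]$. If $z$ is non-real, or if $z$ is real and $P'(z)=0$, then $z\in\interior(\ZZ_h)$.
\end{theorem}

Our second result concerns the coefficient set. The trap method uses that $\{-h,\ldots,h\}$ is the difference set of a digit set with connected attractor. The next theorem needs no hypothesis on $A$. For $N=\infty$, read $N^{-1/2}=0$ and $N^{1/2}=\infty$.

\begin{theorem}[Regular closedness for arbitrary coefficients]\label{thm:general}
Let $A\subset\C$ have $N$ elements, $2\le N\le\infty$. Then
\begin{equation}\label{eq:general}
 \cl\bigl(\interior\ZZ(A)\bigr)=\cl\bigl\{z\in\ZZ(A)\setminus\R:N^{-1/2}<|z|<N^{1/2}\bigr\}.
\end{equation}
The set $\ZZ(A)$ is regular closed off the real axis if and only if it has no non-real point of modulus less than $N^{-1/2}$. If $A$ is finite, then $\partial\ZZ(A)$ has zero area.
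\end{theorem}

\begin{corollary}\label{cor:examples}
The set $\ZZ(A)$ is regular closed off the real axis in each of the following cases:
\begin{enumerate}
\item $A=\{0,1\}$;
\item $A\subset\{-h,\ldots,h\}$ has at least $\min\{2h+1,(1+\sqrt h)^2\}$ elements;
\item $A$ is infinite.
\end{enumerate}
For odd $h$, this fails for the set of the $h+1$ odd integers in $[-h,h]$.
\end{corollary}

Case (ii) contains \cite[Theorem~1.1]{E1}. The set in (i) was studied by Odlyzko and Poonen \cite{OP}, who showed that its nonzero part is path connected and has interior near the unit circle. We do not decide whether Theorem~\ref{thm:access} holds for it, nor whether $\interior(\ZZ_h)$ is connected when $h=q(q-1)$.

Section~\ref{sec:prelim} collects facts on power series. Sections~\ref{sec:chords} and~\ref{sec:access} prove Theorems~\ref{thm:access} and~\ref{thm:curves}. They use Hopf's chord theorem and the short-hop argument, as in \cite{CKW,E1}, together with the self-affine description of double zeros of Shmerkin and Solomyak \cite{SS06}. The idea of following a zero along a path of series goes back to \cite{Bousch,OP}. Sections~\ref{sec:transversal}--\ref{sec:general} prove Theorem~\ref{thm:general} independently. They use the transversality method \cite{Sol95,PS}, self-covering sets as in \cite{SX,MoY}, and Hochman's dimension theorem \cite{Hochman}. Appendix~\ref{app:newman} verifies the criterion for $A=\{0,1\}$.

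\section{Power series and compact families}\label{sec:prelim}

Let $A$ be finite with at least two elements. A series $\sum_{j\ge0}a_jz^j$ is \emph{admissible} if all $a_j\in A$ and $a_0\ne0$. Let $Z$ be the set of zeros in $\D$ of admissible series. These series form a compact family for locally uniform convergence, so $Z$ is closed in $\D$.

\begin{lemma}[Root-closure identification]\label{lem:ident}
We have $\ZZ(A)\setminus\{0\}=Z\cup\partial\D\cup\{1/z:z\in Z\}$, and every point of $\partial\D$ is a limit of non-real points of $Z$.
\end{lemma}

\begin{proof}
Reversing coefficients shows that $\ZZ(A)\setminus\{0\}$ is invariant under $z\mapsto1/z$. Hurwitz's theorem for partial sums gives $Z\subset\ZZ(A)$. Conversely, a nonzero root is a root of some $P=\sum_{j\le m}a_jz^j$ with $a_j\in A$ and $a_0\ne0$, and $P(z)/(1-z^{m+1})$ is admissible.

Take distinct $a,b\in A$ with $a\ne0$. The polynomial $a+bz+az^2+az^3$ is not self-inversive, so it has a root off $\partial\D$, and $Z\ne\varnothing$. If $F$ is admissible, so is $(1+z+\cdots+z^{m-1})F(z^m)$. Hence $Z$ contains all $m$th roots of its points, which gives the assertions about $\partial\D$.
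\end{proof}

Jensen's formula and Parseval's identity on $|z|^2=t$ give the following standard bound. If $1+\sum_{j\ge1}a_jz^j$, with $|a_j|\le h$, has $m$ zeros in $|z|\le r$, counted with multiplicity, then
\begin{equation}\label{eq:jensen}
 (t/r^2)^m\le1+\frac{h^2t}{1-t}\qquad(0<t<1).
\end{equation}

\begin{lemma}[Bounded order of vanishing]\label{lem:compact}
Let $\mathcal F$ be a compact family of holomorphic functions on $\D$, none of which vanishes to order greater than $r\ge1$ at $\lambda_0$. There is $c>0$ such that, on every sufficiently small disc $U$ about $\lambda_0$, each $P\in\mathcal F$ satisfies either $|P^{(q)}|\ge c$ for some $q<r$, or
\begin{equation}\label{eq:expand}
 |P^{(r-1)}(\lambda)-P^{(r-1)}(\lambda')|\ge c|\lambda-\lambda'|\qquad(\lambda,\lambda'\in U).
\end{equation}
\end{lemma}

\begin{proof}
By compactness, $\max_{q\le r}|P^{(q)}(\lambda_0)|\ge2c$ on $\mathcal F$ for some $c>0$. Take $U$ so small that these derivatives differ from their values at $\lambda_0$ by at most $c$. If the maximum occurs at $q=r$, integrate $P^{(r)}$ along a segment.
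\end{proof}

\section{Chords of thickened attractors}\label{sec:chords}

Fix $h\ge1$. A vector $v$ is a \emph{chord} of a compact set $X$ if $v\in X-X$, and is \emph{missing} otherwise. Write $\mathcal N_r(X)$ for the closed $r$-neighborhood of $X$, and $\widehat X$ for the union of $X$ with its bounded complementary components. We use two classical facts; see \cite[Lemmas~2.2 and~2.3]{E1}. The first is \emph{rectangle crossing}: in a closed rectangle, a continuum meeting both vertical sides intersects every continuum meeting both horizontal sides. The second is Hopf's theorem \cite{Hopf}: if $v$ is a chord of a plane continuum and $0\le s\le1$, then $sv$ or $(1-s)v$ is a chord.

\subsection{Thickened attractors}

For $0<|\lambda|<1$, let $T=T_\lambda$ be the companion matrix of $(z-\lambda)(z-\bar\lambda)$, acting on $\R^2$, with $e:=(1,0)$ and $Te=(0,1)$. It depends continuously on $\lambda$, also across the real axis. Let $G$ be a series with bounded real coefficients. For non-real $\lambda$, the map $G(T)e\mapsto G(\lambda)$ identifies $\R^2$ with $\C$ and $T$ with multiplication by $\lambda$. For real $\lambda$, the numbers $G(\lambda)$ and $G'(\lambda)$ are linear coordinates of $G(T)e$. The second coordinate $\eta$ of $G(T)e$ in $\R^2$, which we call its height, equals $\Im G(\lambda)/\Im\lambda$ in the first case and $G'(\lambda)$ in the second. Put
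\[
 K:=\Bigl\{\sum_{j\ge0}a_jT^je:a_j\in\{0,\ldots,h\}\Bigr\},\qquad S:=TK,
 \qquad\text{so that}\quad K=\bigcup_{j=0}^h(S+je).
\]
Fix $\lambda_0$ with $0<|\lambda_0|<1$, and choose a Euclidean norm in which $\|T_\lambda\|\le\varrho<1$ for all $\lambda$ near $\lambda_0$. For these $\lambda$, define
\[
 \delta:=\dist(S,S+e),\qquad L:=\mathcal N_{\delta/2}(S),\qquad\Omega:=\mathcal N_{\delta/2}(K).
\]
All these objects vary continuously with $\lambda$, and
\begin{equation}\label{eq:chords}
 \Omega-\Omega=\bigcup_{|j|\le h}(je+L-L).
\end{equation}

\begin{lemma}[Chord criterion]\label{lem:criterion}
The sets $L$ and $\Omega$ are continua, $T\Omega\subset L\subset\Omega$, and $[-h,h]e\subset\Omega-\Omega$. Let $k\ge1$, and let $G=1+a_1z+\cdots+a_{k-1}z^{k-1}$ have integer coefficients in $[-h,h]$. If $T^{-k}G(T)e$ is a chord of $\Omega$, then $\delta=0$ and $\lambda\in\ZZ_h$.
\end{lemma}

\begin{proof}
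The inclusions $T\Omega\subset L\subset\Omega$ follow from the definitions. If $\mathcal N_r(K)$ is connected, its image under $T$ is a connected set between $S$ and $\mathcal N_{\varrho r}(S)$. Hence $\mathcal N_{r'}(S)$ is connected for $r'=\max\{\varrho r,\delta/2\}$. Its consecutive translates meet, so $\mathcal N_{r'}(K)$ is connected. Starting from a large $r$ and iterating, we obtain $L$ and $\Omega$ as decreasing intersections of continua. Since $e$ is a chord of $L$, Hopf's theorem and \eqref{eq:chords} give $[-h,h]e\subset\Omega-\Omega$.

Suppose that $T^{-k}G(T)e=x-y+\xi$ with $x,y\in K$ and $|\xi|\le\delta$. Then $T^k\xi=G(T)e+T^k(y-x)\in e+S-S$, so $\delta\le|T^k\xi|\le\varrho^k\delta$. Thus $\delta=0$ and $0\in e+S-S$. This gives an admissible series vanishing at $\lambda$.
\end{proof}

\subsection{Stability of the horizontal chords}

\begin{lemma}[Short missing chords]\label{lem:short}
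Let plane continua $X_i$ converge to $X$ in the Hausdorff metric. Suppose that $v_i$ is missing from $X_i$, that $v_i\to0$, and that $v_i/|v_i|\to u$. Then every segment parallel to $u$ with endpoints in $X$ lies in $\widehat X$.
\end{lemma}

\begin{proof}
After a convergent sequence of rotations, $u$ and all $v_i$ point to the right. Suppose that $z\notin\widehat X$ lies on a horizontal segment with endpoints in $X$. For small $r$ and large $i$, the disc $B(z,3r)$ misses $\widehat{X_i}$. Form $X_i'$ by attaching to $X_i$ an upward vertical ray at a highest point and a downward vertical ray at a lowest point. Then $X_i'$ is closed, connected and disjoint from $X_i'\pm v_i$. For large $i$ the set $X_i$ has points within $r$ of the height of $z$, so the rays miss $B:=B(z,r)$.

Let $G^-$ and $G^+$ be the complementary components of $X_i'$ that contain the far left and the far right. They are distinct by rectangle crossing. They contain every point off the rays that is higher, or lower, than all of $X_i$. A path from $B$ to the far right that avoids $X_i$ therefore enters $G^-\cup G^+$ before it meets a ray. Hence $B$ lies in one of these components, say $G^+$.

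The connected set $X_i'-v_i$ misses $X_i'$ and meets $G^-$, so it lies in $G^-$. Thus $G^++v_i$ misses $X_i'$, and consequently $G^++v_i\subset G^+$. All discs $B+mv_i$, $m\ge0$, therefore miss $X_i$. For large $i$ they cover the disc of radius $r/2$ about the right endpoint of the segment. This contradicts $X_i\to X$.
\end{proof}

\begin{proposition}[Stable segment of chords]\label{prop:stable}
Suppose that $|\lambda_0|^2\le1/(h+1)$ and that $\delta=0$ at $\lambda_0$. There is $\eps>0$ such that
\[
 \mathcal N_\eps([-h,h]e)\subset\Omega_\lambda-\Omega_\lambda\qquad\text{whenever }|\lambda-\lambda_0|<\eps.
\]
\end{proposition}

\begin{proof}
Objects without a subscript refer to $\lambda_0$, so $S$ is a continuum that meets $S+e$. We may assume $\Im\lambda_0\ge0$.

If $\lambda_0^2=-1/(h+1)$, then $T(x,y)=(-y/(h+1),x)$. The rectangle $R=\{|x|\le h+\frac12,\ |y|\le h+\frac14\}$ is covered by the open sets $je+T(\interior R)$, $|j|\le h$. This persists for nearby $\lambda$, and iteration gives $R\subset K_\lambda-K_\lambda$. We exclude this parameter from now on.

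\emph{The horizontal faces.} Let $E^+$ and $E^-$ be the sets of highest and lowest points of $S$. On them the digit $a_j$ is forced unless $\eta(T^je)=0$. They are single points unless $\arg\lambda_0=\pi p/q$ in lowest terms with $q\ge2$. In that case they are translates of $\{\sum_{i\ge1}a_ir^ie:a_i\in\{0,\ldots,h\}\}$, where $r=|\lambda_0|^q<1/(h+1)$. In units of $e$, this set has diameter $d=hr/(1-r)<1$ and gaps of length at most $r(1-d)$.

In all cases, then, the image of $E^\pm$ in the circle $\R/\mathbb Z$ has a unique longest complementary arc. An isometry of a compact set into itself is onto, so no nontrivial rotation maps this image into itself. Thus, for $0<s<1$, there are points
\begin{equation}\label{eq:faces}
 p^\pm\in E^\pm\quad\text{with}\quad p^\pm+se\notin S\cup(S+e).
\end{equation}

Suppose that the proposition fails. By \eqref{eq:chords}, there are $s\in[0,1]$, $\lambda_i\to\lambda_0$ and $v_i\to se$ such that both $v_i$ and $v_i-e$ are missing from $L_i:=L_{\lambda_i}$. Note that $L_i\to S$.

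\emph{The case $0<s<1$.} The continuum $L_i+v_i$ is disjoint from the continuum $H_i:=L_i\cup(L_i+e)$. For large $i$ it lies between the vertical support lines of $H_i$. Choose $p_i^\pm\in L_i+v_i$ tending to $p^\pm+se$. By \eqref{eq:faces}, the upward ray from $p_i^+$ and the downward ray from $p_i^-$ miss $H_i$ for large $i$. Attaching long segments of these rays to $L_i+v_i$ contradicts rectangle crossing.

\emph{The case $s\in\{0,1\}$.} Let $\mathcal U$ be the set of limits of directions of vectors $v$ missing from $\Omega_\lambda$, as $v\to0$ and $\lambda\to\lambda_0$. It is closed and symmetric. If $v$ is missing from $L_\lambda$, and in particular if it is missing from $\Omega_\lambda$, then $T_\lambda^{-1}v$ is missing from $\Omega_\lambda$. Hence $\mathcal U$ is nonempty and invariant under $T^{-1}$.

We claim that some linear functional $\phi$ vanishes on a direction $u\in\mathcal U$ and satisfies
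\begin{equation}\label{eq:signs}
 \phi(T^je)\,\eta(T^je)>0\qquad\text{whenever }\eta(T^je)\ne0.
\end{equation}
If $\arg\lambda_0/\pi$ is irrational, then $\mathcal U$ contains every direction, and we take $\phi=\eta$. If $\arg\lambda_0=\pi p/q$ as above, use the complex coordinate. Then $\mathcal U$ contains a direction of argument $\vartheta\in[0,\pi/q)$, and we take $\phi(z)=\Im(z\exp(-i\vartheta))$. If $\lambda_0$ is real, then $T$ is conjugate to a Jordan block, and every orbit of directions tends to its eigendirection. This direction therefore belongs to $\mathcal U$, and we take $\phi(G(T)e)=G(\lambda_0)/\lambda_0$.

By Lemma~\ref{lem:short}, it remains to find a segment parallel to $u$ that has endpoints in $K$ and leaves $\widehat K$. If $\phi(e)=0$, a segment from $E^+$ to $E^++e$ does so, because the faces $E^++je$ are separated by gaps.

Suppose that $\phi(e)>0$. By \eqref{eq:signs}, $\phi$ has a unique maximum point $p$ on $S$, and $p\in E^+$. No other piece $S+je$ contains $p$. Hence a small punctured half-disc $\{z\ne p:|z-p|<r',\ \phi(z)\ge\phi(p)\}$ misses $K$. It is connected and contains points higher than $K$, so it misses $\widehat K$. The continuum $S+e$ contains $p+e$ and meets $S$, so it contains a point $p'\ne p$ with $\phi(p')=\phi(p)$. The segment $[p,p']$ is parallel to $u$ and leaves $\widehat K$. If $\phi(e)<0$, argue with $S+he$ and $S+(h-1)e$ in place of $S$ and $S+e$.
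\end{proof}

\section{Proofs of the accessibility theorems}\label{sec:access}

By \cite[Corollary~2.6, Lemma~2.7 and Proposition~5.2]{E1}, every nonzero point of $\ZZ_h\cap\D$ is a zero of a series $F=1+\sum_{j\ge1}a_jz^j$ with integer coefficients in $[-h,h]$, and
\begin{equation}\label{eq:annulus}
 \{(h+1)^{-1/2}<|z|<(h+1)^{1/2}\}\subset\interior(\ZZ_h).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Put $\lambda_0=1/z$, $k=\deg P$, $t=P(z)$ and $G(\lambda)=\lambda^kP(1/\lambda)$. By \eqref{eq:annulus} we may assume $|\lambda_0|^2\le1/(h+1)$. The polynomial $G(\lambda)-t\lambda^k$ has at $\lambda_0$ a non-real zero or a real multiple zero. Hence $T^{-k}G(T)e=te$ at $\lambda_0$, and Lemma~\ref{lem:criterion} gives $\delta=0$ there. For all $\lambda$ near $\lambda_0$, Proposition~\ref{prop:stable} shows that $T_\lambda^{-k}G(T_\lambda)e$ is a chord of $\Omega_\lambda$. By Lemma~\ref{lem:criterion} again, these $\lambda$ belong to $\ZZ_h$.
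\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:access}]
We use the invariance of $\ZZ_h\setminus\{0\}$ under conjugation and inversion. Let $\mathcal F$ be the compact family of all series $1+\sum_{j\ge1}a_jz^j$ with real $a_j\in[-h,h]$. Since $(4/5)^4(h+1)^4>6h^2>1+4h^2$, the bound \eqref{eq:jensen} with $t=4/5$ gives $R\in((h+1)^{-1/2},1)$ such that no member of $\mathcal F$ has four zeros in $|z|\le R$. Each member thus has at most one zero, counted with multiplicity, in $H:=\{|z|<R,\ \Im z>0\}$.

(i) Points of the annulus \eqref{eq:annulus} are joined to $\R$ along circles, so it suffices to treat $\lambda\in\ZZ_h\cap H$. Choose $F=\sum a_jz^j\in\mathcal F$ with integer coefficients and $F(\lambda)=0$. Define a continuous path in $\mathcal F$ by $F_\infty=F$ and
\[
 F_s(z):=\sum_{j<k}a_jz^j+(s-k)a_kz^k,\qquad k=\lfloor s\rfloor,\quad1\le s<\infty.
\]
The set of $s$ for which $F_s$ has a zero $\zeta(s)\in H$ is open in $[1,\infty]$, and $\zeta$ is continuous on it. It contains $\infty$ but not $1$; let $(s_0,\infty]$ be the component of $\infty$. As $s\downarrow s_0$, the accumulation set of $\zeta(s)$ is connected and consists of zeros of the polynomial $F_{s_0}$. It is therefore a single point $\zeta(s_0)\in\partial H$. If this point is real, it is a multiple zero, because two conjugate zeros tend to it.

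Theorem~\ref{thm:curves}, applied to the reversed polynomials, gives $\zeta(s)\in\interior(\ZZ_h)$ for $s_0\le s<\infty$. If $\zeta(s_0)$ is not real, then $|\zeta(s_0)|=R$, and we continue to the real axis along this circle.

(ii) By compactness it suffices to treat the points of $\ZZ_h$ near a given non-real $\lambda_0\in\ZZ_h$. If $\lambda_0$ is interior, use segments ending at $\lambda_0$. Otherwise we may assume $\lambda_0\in H$ and $|\lambda_0|^2\le1/(h+1)$. A series with constant term $1$ vanishes at $\lambda_0$, so $\delta=0$ there, and Proposition~\ref{prop:stable} supplies $\eps$. Apply Lemma~\ref{lem:compact} to $\mathcal F$ with $r=1$, and take a small disc $U\Subset H\cap B(\lambda_0,\eps)$.

By Rouch\'e's theorem there is an integer $k_0$ such that $\zeta(s)\in U$ for all $s\ge k_0$, whenever $\lambda$ lies in the concentric disc of half the radius. With $k=\lfloor s\rfloor$, \eqref{eq:expand} gives $|\zeta(s)-\lambda|\le C|F_s(\lambda)|\le C|\lambda|^k$. Hence $|\zeta(s)|^k\asymp|\lambda|^k$, and implicit differentiation gives $|\zeta'(s)|\le C|\lambda|^k$ for non-integer $s$. The path $\zeta|_{[s,\infty]}$ thus has length at most $C|\lambda|^k$.

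If $|\mu-\zeta(s)|<c'|\lambda|^k$, then $|\mu^{-k}F_s(\mu)|\le Cc'$. For small $c'$, independent of $\lambda$ and $s$, it follows that $|T_\mu^{-k}F_s(T_\mu)e|<\eps$. Proposition~\ref{prop:stable} and Lemma~\ref{lem:criterion}, with $G=F_k$, give $\mu\in\ZZ_h$. So $\zeta|_{[k_0,\infty]}$ is a path of the required kind. Its endpoint $\zeta(k_0)$ is a zero of one of finitely many polynomials.
\end{proof}

\begin{corollary}[Cut points and holes]
The continuum $X=\ZZ_h\setminus\{0\}$ has no non-real cut point. Every component of $\C\setminus\ZZ_h$ whose closure misses $\R$ is a Jordan domain.
\end{corollary}

\begin{proof}
We have $X\cap\R=\{1/(h+1)\le|x|\le h+1\}$ by \cite[Proposition~6.1]{E1}, and the union of this set with the annulus \eqref{eq:annulus} is connected. By Theorem~\ref{thm:access}(i), $X$ stays connected when a non-real boundary point is removed. Interior points are not cut points either.

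The continuum $X$ is locally connected \cite[Theorem~A]{E2}. By the theorems of Torhorst and Carath\'eodory, the Riemann map of a component as in the statement extends continuously to $\overline\D$. Two radii with a common endpoint would form a Jordan curve that meets $X$ in one non-real point and has points of $X$ on both sides. Hence the extension is injective.
\end{proof}

\section{Transversal subsystems}\label{sec:transversal}

From now on, unless stated otherwise, $A$ is finite with $N\ge2$ elements. For a finite or infinite word $u=a_0a_1\ldots$ over $A$, put $\pi_\lambda(u):=\sum a_j\lambda^j$, and now write $K_\lambda:=\pi_\lambda(A^{\N})$. A nonempty Borel set $Y\subset\{N^{-1/2}<|\lambda|<1\}$ is \emph{thick} if $\dimH(Y\cap U)=2$ for every open $U$ that meets $Y$.

A \emph{block system} is a set $W\subset A^\ell$ with $M:=\#W\ge2$. Words over $W$ are read as words over $A$. Put $\tau:=\lambda^\ell$ and $\theta:=M|\tau|^2$, and call $W$ \emph{supercritical} at $\lambda$ if $\theta>1$. The functions
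\[
 \lambda\mapsto\pi_\lambda(\alpha)-\pi_\lambda(\beta),\qquad\alpha,\beta\in W^{\N}\text{ with different first blocks},
\]
form a compact family $\mathcal D(W)$ that does not contain $0$. Their largest order of vanishing at $\lambda$ is therefore finite and upper semicontinuous in $\lambda$. We call it the \emph{order} of $W$ at $\lambda$.

The next proof uses a quantitative form of the fact, proved by Michelen and Yakir \cite[Theorem~1.3]{MY1}, that random power series have no multiple zeros away from the origin.

\begin{proposition}[Reduction to simple zeros]\label{prop:simple}
Every thick set $Y$ contains a point at which some block system is supercritical and has order at most $1$.
\end{proposition}

\begin{proof}
The system $A$ is supercritical on $Y$. Among the block systems and the points of $Y$ where they are supercritical, choose $W$ and $\lambda_0$ with least order $r$, and suppose that $r\ge2$. Fix distinct $a,b\in W$. After moving $\lambda_0$ slightly within $Y$, we have $\pi_{\lambda_0}(a)\ne\pi_{\lambda_0}(b)$. Choose $p$ large and then a small disc $U$ about $\lambda_0$ on which Lemma~\ref{lem:compact} holds for $\mathcal D(W)$, on which $\rho_-\le|\tau|\le\rho_+<1$ with $M\rho_-^2>1$, and on which
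\begin{equation}\label{eq:tails}
 |\pi_\lambda(a^p\alpha)-\pi_\lambda(a^p\beta)-\pi_\lambda(a^p\alpha')+\pi_\lambda(b^p\beta')|\ge c>0
\end{equation}
for all $\alpha,\beta,\alpha',\beta'\in W^{\N}$.

For $u,v\in W^m$, let $S(u,v)$ be the set of points of $U$ at which some function $\pi_\lambda(u\alpha)-\pi_\lambda(v\beta)$, with $\alpha,\beta\in W^{\N}$, vanishes to order at least $r$. It is closed in $U$ and is unchanged when a common prefix of $u$ and $v$ is deleted. Call $(u,v)$ \emph{live} if the first blocks differ and $S(u,v)\ne\varnothing$.

Let $(u,v)$ be live, and let $\zeta,\tilde\zeta\in S(u,v)$ come from the functions $P,\tilde P$. Then $P-\tilde P=\tau^mG$, where $G$ has uniformly bounded coefficients. By \eqref{eq:expand},
\begin{equation}\label{eq:close}
 |\zeta-\tilde\zeta|\le C|P^{(r-1)}(\tilde\zeta)|\le Cm^r|\tau(\tilde\zeta)|^m.
\end{equation}
Since $r\ge2$, we also have $|\tau(\tilde\zeta)^mG(\tilde\zeta)|=|P(\tilde\zeta)|\le C|\zeta-\tilde\zeta|^2$. Therefore $|G(\tilde\zeta)|\le Cm^{2r}\rho_+^m$. By \eqref{eq:tails}, for large $m$ the pairs $(ua^p,va^p)$ and $(ua^p,vb^p)$ cannot both be live. Prefixes of live pairs are live, so there are at most $CM^{2m}\sigma^m$ live pairs of length $m$, where $\sigma:=(1-M^{-2p})^{1/p}<1$.

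Choose $\eps>0$ with $\sigma\rho_-^{-\eps}<1$. Frostman's lemma gives a probability measure $\nu$ on $Y\cap U$ with $\nu(B(z,s))\le Cs^{2-\eps}$. Apply \eqref{eq:close} with $\tilde\zeta$ nearly minimizing $|\tau|$ on $S(u,v)$. For each live pair we obtain
\[
 \int_{S(u,v)}|\tau|^{-2m}\,d\nu\le Cm^{2r}\rho_-^{-\eps m}.
\]
Let $e_k(\lambda)$ count the pairs $(u,v)\in W^k\times W^k$ with $\lambda\in S(u,v)$; this includes the diagonal. Sorting them by the length $k-m$ of their common prefix gives
\[
 \int\frac{e_k}{M^{2k}|\tau|^{2k}}\,d\nu
 \le(M\rho_-^2)^{-k}+C\sum_{m=1}^k(M\rho_-^2)^{m-k}m^{2r}(\sigma\rho_-^{-\eps})^m\longrightarrow0.
\]
Hence $e_k<M^{2k}|\tau|^{2k}$ for some $k$ at some $\lambda_1\in Y$. Join distinct $u,v\in W^k$ by an edge when $\lambda_1\in S(u,v)$. By Tur\'an's theorem this graph has an independent set $W'$ with at least $M^{2k}/e_k>|\tau|^{-2k}$ elements. At $\lambda_1$, the block system $W'$ is supercritical and has order less than $r$, a contradiction.
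\end{proof}

\section{Covering parameters}\label{sec:cover}

Call $\lambda_0$ a \emph{covering parameter} if some fixed disc lies in $K_\lambda$ for all $\lambda$ near $\lambda_0$.

\begin{theorem}[Stable interior]\label{thm:cover}
Every thick set $Y$ contains a covering parameter.
\end{theorem}

\subsection{The transfer operator}

Take $W$ and a point of $Y$ from Proposition~\ref{prop:simple}. Choose a disc $U_0$ about this point on which Lemma~\ref{lem:compact} holds for $\mathcal D(W)$ with $r=1$, and on which
\[
 \rho_-\le|\tau|\le\rho_+<1,\qquad M\rho_-^{2+\gamma}\ge1\quad\text{for some }\gamma\in(0,1].
\]
Thus $\theta^{-1}\le|\tau|^\gamma$. Let $U_1$ be the concentric disc of half the radius. We write $|E|$ for area, and all integrals are with respect to area. Lemma~\ref{lem:compact} gives
\begin{equation}\label{eq:T1}
 |\{\lambda\in U_0:|P(\lambda)|\le s\}|\le Cs^2\qquad(P\in\mathcal D(W),\ s>0).
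\end{equation}

For $u\in W^k$, put $f_u(z):=\pi_\lambda(u)+\tau^kz$. Fix closed discs $B'\subset\interior B$ centered at $0$ with $f_a(B)\subset B'$ for all $a\in W$ and $\lambda\in U_0$. For $u,v\in W^k$, put $w_{uv}:=\tau^{-k}(\pi_\lambda(u)-\pi_\lambda(v))$. If their longest common prefix has $k-m$ blocks, $m\ge1$, then $w_{uv}=\tau^{-m}P$ with $P\in\mathcal D(W)$. For all sufficiently large $m$ and all $\lambda,\zeta\in U_0$,
\begin{equation}\label{eq:T2}
 w_{uv}(\lambda)\in2B\quad\Longrightarrow\quad
 |w_{uv}(\zeta)-w_{uv}(\lambda)|\ge\tfrac c2|\tau(\zeta)|^{-m}|\zeta-\lambda|.
\end{equation}
Indeed, $P(\lambda)$ is then small, so $P$ satisfies \eqref{eq:expand}. With $y=w_{uv}(\lambda)$, the function $P-y\tau^m$ satisfies it with constant $c/2$ and vanishes at $\lambda$.

Define the positive, integral-preserving operator $\LL=\LL_\lambda$ and the numbers $m_k$ by
\[
 \LL^k\phi(z)=\theta^{-k}\sum_{u\in W^k}\phi(f_u^{-1}z),\qquad m_k(\lambda):=\sup_z\LL^k1_B(z).
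\]
The function $\LL^k1_B$ is supported in $B$ and has integral $|B|$. Hence $m_k\ge1$ and $m_{j+k}\le m_jm_k$. Since $B$ is closed, $m_k$ is upper semicontinuous. Put $b(\lambda):=\inf_km_k(\lambda)^{1/k}\ge1$. If $b(\lambda_1)<\beta$, then $m_k=O(\beta^k)$ uniformly near $\lambda_1$.

A \emph{test function} is a real Lipschitz function $\phi=\phi_\lambda(z)$ on $U_0\times\C$ that vanishes for $z\notin B$. Norms are taken in the variable $z$.

\begin{lemma}[Decay in the mean]\label{lem:mean}
If $\phi$ is a test function with $\int\phi_\lambda=0$ for every $\lambda$, then $\int_{U_1}\|\LL^k\phi\|_1\,d\lambda=O(\rho_+^{\gamma k/5})$.
\end{lemma}

\begin{proof}
The function $\Phi_\lambda(y):=\int\phi_\lambda(z)\phi_\lambda(z+y)\,dz$ is Lipschitz in $(\lambda,y)$, is supported in $2B$, and has integral zero in $y$. Expanding the square and sorting by common prefixes gives
\[
 \|\LL^k\phi\|_2^2=\theta^{-k}\Phi_\lambda(0)+\sum_{m=1}^kM^{-2m}\sum_{u,v}\theta^{m-k}|\tau|^{-2m}\Phi_\lambda(w_{uv}),
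\]
where $u,v\in W^m$ have different first blocks. Let $\chi\ge0$ be a smooth cutoff with compact support in $U_0$, equal to $1$ on $U_1$. We estimate
\[
 I:=\int\chi\,\theta^{m-k}|\tau|^{-2m}\Phi_\lambda(w_{uv})\,d\lambda.
\]
Suppose that the integrand is nonzero at $\zeta$. It is supported in $|\lambda-\zeta|\le R|\tau(\zeta)|^m$ for a large constant $R$; this follows from \eqref{eq:T2} for large $m$ and is trivial for bounded $m$. Hence $|I|\le C\rho_+^{\gamma(k-m)}$, which we use for $m<k/2$.

For $m\ge k/2$, substitute $\lambda=\zeta+\tau(\zeta)^mx$. With $P=\tau^mw_{uv}$, we get
\[
 I=\theta(\zeta)^{m-k}\int_{|x|\le R}\Bigl(\chi(\zeta)\,\Phi_\zeta\bigl(w_{uv}(\zeta)+P'(\zeta)x\bigr)+O(k\rho_+^m)\Bigr)dx.
\]
As $|P'(\zeta)|\ge c$ and $R$ is large, the main term has its whole support in $|x|\le R$, so it integrates to zero. Altogether $\int_{U_1}\|\LL^k\phi\|_2^2\,d\lambda\le Ck^2\rho_+^{\gamma k/2}$, and the Cauchy--Schwarz inequality finishes the proof.
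\end{proof}

\subsection{From mean decay to uniform decay}

A point where $\LL^{j+k}\phi$ is large has two unrelated preimages where $\LL^k\phi$ is large. These move independently with the parameter, so the area of the exceptional set is roughly squared. Because $W$ is supercritical, this works with $j<k$. The area then decreases faster than the scale, and after finitely many steps the set is empty.

\begin{lemma}[Uniform decay]\label{lem:uniform}
For each $q\in(0,1)$ there is $\eps>0$ with the following property. Let $U\subset U_0$ be a disc, and let $\rho\le\rho_+$ and $\beta\ge1$ satisfy $\rho^{1+\eps}\le|\tau|\le\rho$ and $m_k=O(\beta^k)$ uniformly on $U$. Let $\phi$ be a test function with $\int_U\|\LL^k\phi\|_1\,d\lambda=O(\beta^kq^k)$. Then, for each $\lambda\in U$ outside a set of dimension at most $2-\eps$,
\[
 \|\LL^k\phi\|_\infty\le(\beta\rho_+^\eps)^k\qquad\text{for all large }k.
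\]
\end{lemma}

\begin{proof}
Choose $\kappa_0\in(0,1]$ with $q\le\rho_-^{3\kappa_0}$, and an integer $p$ with $\kappa_0(1+\gamma/20)^p>4$. Put $t_0:=\gamma^2\kappa_0/140$ and $\eps:=10^{-p}t_0/2$. We say \emph{nearly every} $\lambda$ for all $\lambda\in U$ outside a set of dimension at most $2-\eps$. Set
\[
 F_k:=\beta^{-k}|\LL^k\phi|,\qquad E_k(\lambda,t):=\{z:F_k(z)>\rho^{tk}\}.
\]
Then $F_k\le C1_B$ and $F_{j+k}\le\beta^{-j}\LL^jF_k$. Termwise differentiation shows that $F_k$ has Lipschitz constant $O(\rho^{-(1+\eps)k})$ in $(\lambda,z)$. We use two facts.

\begin{enumerate}[label=\textup{(\alph*)}]
\item Fix $t\ge\eps$ and let $k$ be large. If $z\in E_k(\lambda,t/2)$ and $|\lambda-\lambda'|+|z-z'|\le2\rho^{(1+2t)k}$, then $z'\in E_k(\lambda',t)$. This follows from the Lipschitz bound.
\item If $|X_n|=O(\rho^{2\eps n})$, then nearly every $\lambda$ satisfies $B(\lambda,\rho^{2n})\subset X_n$ for only finitely many $n$. Indeed, for each $n$ such centers are covered by $O(\rho^{(2\eps-4)n})$ discs of radius $2\rho^{2n}$.
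\end{enumerate}

Let $\mathsf H(t,\kappa)$ be the statement that nearly every $\lambda$ satisfies $|E_k(\lambda,t)|\le\rho^{\kappa k}$ for all large $k$. By Markov's inequality, $|E_k(\lambda,2t_0)|>\rho^{\kappa_0k}$ only on a set of parameters of area $O(\rho^{(2\kappa_0-2t_0)k})$. Thus (a) and (b) give $\mathsf H(t_0,\kappa_0)$. We shall prove that
\begin{equation}\label{eq:step}
 \mathsf H(t,\kappa)\Longrightarrow\mathsf H(t/10,\kappa'),\qquad\kappa':=(1+\gamma/20)\kappa,
\end{equation}
whenever $20\eps\le t\le t_0$ and $\kappa\ge\kappa_0$. After $p$ steps this gives $\mathsf H(2\eps,\kappa)$ with $\kappa>4$. By (a), the inequality $\|F_k\|_\infty>\rho^{\eps k}$ forces $E_k(\lambda,2\eps)$ to contain a disc of area $\pi\rho^{4k}$. So \eqref{eq:step} implies the lemma.

\emph{Scales and good parameters.} For large $n$, put
\[
 k:=\lceil(\tfrac12+\tfrac\gamma{20})n\rceil,\qquad j:=n-k,\qquad i:=\lceil tn/\gamma\rceil,\qquad\delta:=\rho^{(1+2t)k}.
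\]
Then $(2+\gamma)j\ge2(1+2t)k$, so $M^j\delta^2\ge1$. Also $\rho^{2n}=o(\delta)$. Let $\mathcal C(\lambda,s)$ count the pairs $u,v\in W^j$ with $|\pi_\lambda(u)-\pi_\lambda(v)|\le s$. Sorting by common prefixes and using \eqref{eq:T1}, we obtain
\[
 \int_U\mathcal C(\lambda,2\delta)\,d\lambda\le CM^j+C\sum_{l<j}M^{2j-l}\rho_-^{-2l}\delta^2\le CM^{2j}\delta^2.
\]
Call $\lambda$ \emph{$n$-good} if
\[
 |E_k(\lambda,t)|\le\rho^{\kappa k}\qquad\text{and}\qquad\mathcal C(\lambda,\delta)\le\rho^{-tn}M^{2j}\delta^2.
\]
We have $\mathcal C(\lambda,\delta)\le\mathcal C(\lambda',2\delta)$ for $|\lambda-\lambda'|\le\rho^{2n}$. By $\mathsf H(t,\kappa)$, Markov's inequality and (b), nearly every $\lambda$ is $n$-good for all large $n$.

\emph{Two unrelated preimages.} Fix an $n$-good $\xi$. Put $E:=E_k(\xi,t)$ and $Q:=U\cap B(\xi,2\delta)$. For $\lambda\in Q$ we have $E_k(\lambda,t/2)\subset E$ by (a). Thus every $z\in E_n(\lambda,t/5)$ satisfies
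\[
 \rho^{tn/5}<\beta^{-j}\LL^jF_k(z)\le C\rho^{tn/4}+C\beta^{-j}\LL^j1_E(z).
\]
So $z\in f_u(E)$ for at least $c\rho^{tn/5}(\beta\theta)^j$ words $u\in W^j$. At most $\theta^{j-i}m_{j-i}\le C\rho^{tn}(\beta\theta)^j$ of them have any given prefix of length $i$. Let $\mathcal P$ be the set of pairs in $W^j\times W^j$ whose prefixes of length $i$ differ. For large $n$, the point $z$ lies in $f_u(E)\cap f_v(E)$ for at least $\rho^{tn}\theta^{2j}$ pairs in $\mathcal P$. Integrating in $z$ gives
\begin{equation}\label{eq:pairs}
 |E_n(\lambda,t/5)|\le\rho^{-tn}M^{-2j}\sum_{(u,v)\in\mathcal P}|\tau|^{-2j}g(w_{uv}(\lambda)),\qquad g(y):=|E\cap(E+y)|.
\end{equation}
The function $g$ does not depend on $\lambda\in Q$. It is supported in $2B$ and has integral $|E|^2$.

\emph{Averaging over $Q$.} Let $(u,v)\in\mathcal P$. By \eqref{eq:T2}, on $w_{uv}^{-1}(2B)$ the map $w_{uv}$ is injective and $|\tau|^{-2j}\le C\rho^{-4i}|w_{uv}'|^2$. Hence
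\[
 \int_Q|\tau|^{-2j}g(w_{uv})\,d\lambda\le C\rho^{-4i}\int_{w_{uv}(Q)}g(y)\,dy.
\]
A point $y\in2B$ belongs to $w_{uv}(Q)$ only if $\pi_\xi(u)-\pi_\xi(v)=\tau(\xi)^jy+O(\delta)$. This holds for at most $C\,\mathcal C(\xi,\delta)$ pairs. To see this, divide the plane into squares $S$ of side $\delta/2$, and let $n_S$ count the words $u\in W^j$ with $\pi_\xi(u)\in S$. Then $\sum n_S^2\le\mathcal C(\xi,\delta)$, each square is matched with boundedly many squares, and $2n_Sn_{S'}\le n_S^2+n_{S'}^2$. Now \eqref{eq:pairs} yields
\[
 \int_Q|E_n(\lambda,t/5)|\,d\lambda\le C\delta^2\rho^{2\kappa k-2tn-4i}\le C\delta^2\rho^{(\kappa'+t)n},
\]
because $2k\ge(1+\gamma/10)n$ and $7t/\gamma\le\gamma\kappa/20$.

Let $\xi$ run over a maximal $\delta$-separated set of $n$-good parameters, which has $O(\delta^{-2})$ elements. Let $X_n$ be the part of the union of the corresponding sets $Q$ where $|E_n(\lambda,t/5)|>\rho^{\kappa'n}$. Then $|X_n|=O(\rho^{tn})$. If $\lambda$ is $n$-good and $|E_n(\lambda,t/10)|>\rho^{\kappa'n}$, then $U\cap B(\lambda,\rho^{2n})\subset X_n$ by (a). Hence (b) proves \eqref{eq:step}.
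\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Put $b_*:=\inf_{Y\cap U_1}b$. Suppose that $b_*>1$. Take $\eps$ from Lemma~\ref{lem:uniform} with $q=1/b_*$, and choose $\beta>b_*$ with $\beta\rho_+^\eps<b_*$. Let $U\subset U_1$ be a sufficiently small disc about a point of $Y$ where $b<\beta$. For a test function $\phi\ge1_{B'}$, the norms $\|\LL^k\phi\|_1$ are bounded, so the lemma applies. Since $\LL1_B\le C\phi$ and $Y$ is thick, some $\lambda\in Y\cap U$ has $b(\lambda)\le\beta\rho_+^\eps<b_*$. This contradiction shows that $b_*=1$.

Now take $\eps$ for $q=\rho_+^{\gamma/5}$. Choose $\beta>1$ with $\beta\rho_+^\eps<1$, and choose $U$ as before. For each open disc $V\subset B$ with rational center and radius, fix a Lipschitz function $\phi_V\ge0$ of integral one that vanishes outside $V$. Let $\phi_0$ be one of them. By Lemmas~\ref{lem:mean} and~\ref{lem:uniform}, there is $\lambda\in Y\cap U$ at which the iterates of each of the countably many test functions $\LL\phi_0-\phi_0$ and $\phi_V-\phi_0$ tend to zero uniformly and exponentially fast.

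At this parameter all sequences $\LL^k\phi_V$ converge uniformly to one continuous function $\psi\ge0$, which is supported in $B$ and has integral one. Choose $V$ with $\psi>0$ on $\overline V$. For large $k$ we have $\LL^k\phi_V>0$ on $\overline V$, and so
\[
 \overline V\subset\bigcup_{u\in W^k}f_u(V).
\]
This inclusion persists for $\lambda'$ near $\lambda$, and iterating it gives $V\subset K_{\lambda'}$.
\end{proof}

\section{Proof of the regular-closedness theorem}\label{sec:general}

We need the following consequence of Hochman's theorem \cite[Theorem~1.5]{Hochman}, due to Shmerkin and Solomyak \cite[Proposition~3.2]{SS16}. For all $\lambda\in\D\setminus\R$ outside a set of Hausdorff dimension zero,
\begin{equation}\label{eq:hochman}
 \dimH K_\lambda=\min\Bigl\{2,\frac{\log N}{\log(1/|\lambda|)}\Bigr\}.
\end{equation}
For an admissible series $F$, write $F=F_m+\lambda^mG_m$, where $F_m$ consists of the terms of degree less than $m$.

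\begin{lemma}[Local dimension]\label{lem:dimension}
Let $U\subset\D\setminus\R$ be open. If $Z\cap U$ is nonempty and lies in $\{|\lambda|\ge N^{-1/2}\}$, then $\dimH(Z\cap U)=2$.
\end{lemma}

\begin{proof}
Let $F$ be admissible and vanish at $\lambda_0\in U$. Choose a maximal set $W\subset A^\ell$ whose images under $\pi_{\lambda_0}$ are more than $|\lambda_0|^\ell\diam K_{\lambda_0}$ apart. For large $\ell$ it has $M\ge2$ elements and order $0$ at $\lambda_0$. Take a small disc $U'\Subset U$ about $\lambda_0$ on which $|P|\ge c>0$ for all $P\in\mathcal D(W)$, and put $\sigma:=\inf_{U'}|\lambda|$.

By Rouch\'e's theorem there is $m$ such that every series $F^\alpha:=F_m+\lambda^m\pi_\lambda(\alpha)$, $\alpha\in W^{\N}$, has a zero $\zeta_\alpha\in U'$. If $\alpha$ and $\beta$ share exactly $k$ initial blocks, then
\[
 c\,\sigma^{m+\ell k}\le|F^\beta(\zeta_\alpha)|\le C|\zeta_\alpha-\zeta_\beta|.
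\]
Thus $\zeta_\alpha\mapsto\alpha$ is a Lipschitz map onto $W^{\N}$ with the metric $\sigma^{\ell k}$. Shrinking $U'$, we get
\[
 \dimH(Z\cap U)\ge\frac{\log M}{\ell\log(1/|\lambda_0|)}>0.
\]
By maximality, $K_{\lambda_0}$ is covered by $M$ discs of radius $O(|\lambda_0|^\ell)$. Letting $\ell\to\infty$ gives $\dimH(Z\cap U)\ge\dimH K_{\lambda_0}$. Since $Z\cap U$ has positive dimension, we may choose $\lambda_0$ in it to satisfy \eqref{eq:hochman}.
\end{proof}

The rescaling in the next lemma is the usual local similarity between $Z$ and $K_\lambda$; compare \cite[Lemma~2.10]{E1} and \cite{CKW,MY2}.

\begin{lemma}[Discs near a covering parameter]\label{lem:discs}
A covering parameter $\lambda_0\in Z$ is a limit of interior points of $Z$ and is not a Lebesgue density point of $\partial Z$.
\end{lemma}

\begin{proof}
Let $F(\lambda)=a(\lambda-\lambda_0)^r+\cdots$ be admissible, with $a\ne0$ and $r\ge1$. Choose $s_m$ with $as_m^r=\lambda_0^m$. Since $ms_m\to0$, for $\lambda=\lambda_0+s_mx$ we have
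\[
 -\lambda^{-m}F_m(\lambda)=G_m(\lambda_0)-x^r+o(1),
\]
locally uniformly in $x$. Let $y$ be the center of a disc contained in $K_\lambda$ for all $\lambda$ near $\lambda_0$. Choose $x_m$ with $x_m^r=G_m(\lambda_0)-y$; this sequence is bounded. There is $c>0$ such that $-\lambda^{-m}F_m(\lambda)\in K_\lambda$ whenever $|x-x_m|<c$ and $m$ is large. Hence $B(\lambda_0+s_mx_m,c|s_m|)\subset Z$, and both assertions follow.
\end{proof}

\begin{lemma}[The subcritical disc]\label{lem:null}
The set $Z\cap\{|\lambda|<N^{-1/2}\}$ has zero area.
\end{lemma}

\begin{proof}
Fix $R<N^{-1/2}$, $r\ge1$ and $c>0$. Consider the points $|\lambda|\le R$ at which some admissible $F$ has $F^{(r-1)}(\lambda)=0$ and $|F^{(r)}(\lambda)|\ge2c$. Countably many such sets cover the set in question. Let two such points $\lambda,\lambda'$ lie in one sufficiently small disc, and suppose that their series share $k$ initial coefficients. Then $c|\lambda-\lambda'|\le|F^{(r-1)}(\lambda')|\le Ck^rR^k$. The points in that disc therefore have area $O(N^kk^{2r}R^{2k})$, which tends to zero.
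\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose first that $A$ is finite. By Lemmas~\ref{lem:ident} and~\ref{lem:null}, the interior of $\ZZ(A)$ lies in the open annulus $N^{-1/2}<|z|<N^{1/2}$. This gives the inclusion $\subset$ in \eqref{eq:general}.

Conversely, let $U$ be a disc in $\{N^{-1/2}<|\lambda|<1\}\setminus\R$ that meets $Z$. The set $Z\cap U$ is thick by Lemma~\ref{lem:dimension}. It contains a covering parameter by Theorem~\ref{thm:cover}, and hence an interior point of $Z$ by Lemma~\ref{lem:discs}. Lemma~\ref{lem:ident} extends the conclusion to the unit circle and its exterior. This proves \eqref{eq:general}.

A non-real point of modulus less than $N^{-1/2}$ is not a limit of interior points. If there is no such point, Lemma~\ref{lem:dimension} shows that $Z$ has dimension $2$ near each of its non-real points on the circle $|\lambda|=N^{-1/2}$. These are then limits of points of $Z$ outside that circle. Together with \eqref{eq:general} and inversion, this proves the criterion.

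The non-covering parameters form a relatively closed subset of $\{N^{-1/2}<|\lambda|<1\}$. If it had positive area, the support in this annulus of area restricted to it would be thick, contrary to Theorem~\ref{thm:cover}. Lemma~\ref{lem:discs}, Lebesgue's density theorem and Lemma~\ref{lem:null} now show that $\partial\ZZ(A)$ has zero area.

If $A$ is infinite, every non-real point of $\ZZ(A)$ is a limit of non-real roots. Each such root belongs to the right-hand side of \eqref{eq:general} for a sufficiently large finite subset of $A$. It is therefore a limit of interior points of $\ZZ(A)$, which proves both assertions in this case.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Case (i) follows from Proposition~\ref{prop:newman} below, and (iii) is immediate. For (ii), let $\lambda\in\ZZ_h\cap\D$ be non-real. The bound \eqref{eq:jensen} with $m=2$ and $t=1/2$ gives $|\lambda|^{-4}\le4(1+h^2)<(2h+1)^2$; compare \cite[Section~2]{E2}. Also $|\lambda|^{-1}\le1+\sqrt h$ by \cite[Proposition~4]{EJS}. Hence $|\lambda|^{-2}\le N$.

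For the odd integers, the admissible series $F=1-z+hz^2/(1-z)$ has the simple zero $\lambda_0=(1+i\sqrt h)/(h+1)$, of modulus $N^{-1/2}$. Changing the sign of the coefficient of $z^j$ moves this zero by $(2h+o(1))\lambda_0^j/F'(\lambda_0)$. The directions of $\lambda_0^j$ accumulate on the whole circle or on the vertices of a regular polygon with at least three sides. For a suitable large $j$, the zero therefore moves strictly inward and stays non-real.
\end{proof}

\appendix

\section{Exact verification for the coefficients $0$ and $1$}\label{app:newman}

The proof tests a zero against linear functionals, as in \cite{BBBP}. Decimals denote exact rational numbers.

\begin{proposition}\label{prop:newman}
A series $F=1+\sum_{j\ge1}\epsilon_jz^j$ with $0\le\epsilon_j\le1$ has no non-real zero of modulus at most $r:=2^{-1/2}$.
\end{proposition}

\begin{proof}
The class is preserved by $F(z)\mapsto F(sz)$ for $0<s\le1$. So we may suppose that $F(z)=0$ with $z=r\exp(i\varphi)$ and $0<\varphi<\pi$.

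Let $\varphi\le\pi/2$. The function $C(\varphi):=\sum_{j\ge1}r^j\cos j\varphi$ decreases on $[0,\pi]$, and $C(\pi/2)=-1/3$. Since $\max\{-x,0\}\le(x-r)^2/(4r)$, the equation $\Re F(z)=0$ gives
\[
 4r\le\sum_{j\ge1}r^j(\cos j\varphi-r)^2=1+\sqrt2+\tfrac12C(2\varphi)-\sqrt2\,C(\varphi)\le1+\sqrt2+\tfrac13(\sqrt2-\tfrac12)<2.72.
\]
This is false, as $4r>2.82$.

Let $\varphi>\pi/2$, and put $a:=-2\Re z\in(0,\sqrt2)$ and $u_n:=\Im(z^n)/\Im z$. Then $u_0=0$, $u_{-1}=-2$, $u_{-2}=4a$ and $u_{-3}=4-8a^2$. Set
\[
 S:=\sum_{n\ge1}|u_n|,\qquad D:=\sum_{n\ge1}u_n=\frac1{a+3/2}\in(\tfrac13,\tfrac23).
\]
Each sum $\sum_{n\ge1}\epsilon_{n+k}u_n$ lies between $-(S-D)/2$ and $(S+D)/2$. The equations $\Im(z^{-k}F(z))=0$ for $k=1,2,3$ therefore give
\begin{align}
 S&\ge4-D>10/3,\label{eq:S1}\\
 S&\ge8a-4+D>8a-11/3,\label{eq:S2}\\
 S&\ge16a^2-8a-8-D>36.8a-39.72\qquad(a\ge1.32).\label{eq:S3}
\end{align}
The last step uses $(a-1.4)^2\ge0$ and $D<0.36$.

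On the other hand, $S\le\sum nr^{n-1}=6+4\sqrt2<11.66$. Since $\cos2\varphi=a^2-1$, the Cauchy--Schwarz inequality also gives
\[
 S^2\le\frac1{1-r}\sum_{n\ge1}r^{n-1}\frac{\sin^2n\varphi}{\sin^2\varphi}
 =\frac{1+r}{(1-r)^2(1-2r\cos2\varphi+r^2)}
 =\frac{7+5\sqrt2}{1+\frac34\sqrt2-a^2}.
\]
Thus $S<\Lambda(a):=\sqrt{14.08/(2.06-a^2)}$. The function $\Lambda$ is increasing and convex, with
\[
 \Lambda(0.88)<3.31,\qquad\Lambda(1.32)<6.66,\qquad\Lambda(1.398)<11.55.
\]
For $a\le0.88$ this contradicts \eqref{eq:S1}. The last expression in \eqref{eq:S2} exceeds $3.37$ at $0.88$ and $6.89$ at $1.32$, so convexity excludes $[0.88,1.32]$. The last expression in \eqref{eq:S3} exceeds $8.85$ at $1.32$ and $11.72$ at $1.398$, which excludes $[1.32,1.398]$. For $a\ge1.398$, \eqref{eq:S3} contradicts $S<11.66$.
\end{proof}

\end{document}
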